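\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Refined real invariants relative to the toric boundary as mapping degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short common proof of the Itenberg--Shustin invariance theorems for refined counts of real curves of genus zero and one on toric surfaces. The corresponding statement in genus two is false: we give a counterexample with plane quartics.
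\end{abstract}

{\bf MSC-2020 classification:} Primary 14N10, Secondary 14M25, 14P25

\section{Introduction}

Refined curve counting, which goes back to \cite{BG,GS}, replaces enumerative numbers by Laurent polynomials. G.~Mikhalkin \cite{Mi} found such polynomials in real geometry. He attached a {\it quantum index} $\kappa$ to a half of a separating real curve in a toric surface. He then proved that a signed count, in the spirit of \cite{We}, of rational curves with given $\kappa$ through given points of the toric boundary is independent of these points.

I.~Itenberg and E.~Shustin \cite{IS1} extended the construction to curves of genus $g\le2$. These curves have prescribed even tangencies with the boundary of the positive quadrant and pass through $g$ points in other quadrants. Two rules of signs give two counts, $W_g^\kappa$ and $\widetilde W_g^\kappa$. The main result of \cite{IS1} consists of three theorems, one for each genus, which assert that these counts do not depend on the generic constraint.

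We reprove the theorems for $g=0$ and $g=1$ in full generality and for both rules of signs (Theorem \ref{main}). The proof also covers elliptic curves with three boundary points, a case left open in \cite{IS1}. {\it We do not prove the theorem for $g=2$, because it is false as stated.} For plane quartics and $\kappa=8$, both counts vanish on one open set of constraints and are non-zero on another (Theorem \ref{counter}). We do not propose a corrected version.

The proof of invariance treats the two genera together and has three steps:
\begin{itemize}
\item[(1)] one residue computation shows that the count is the degree of an explicit map from an oriented manifold to a vector space;
\item[(2)] the balancing condition shows that, on a wall where this map is not proper, the limit curve either has a special component with three marked or nodal points, or breaks into two curves meeting in the torus;
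\item[(3)] walls of the first kind cancel by a reflection, and walls of the second kind cancel because two closed plane curves have intersection number zero.
\end{itemize}
A degree does not change at critical values. Hence cusps, singularities on the toric boundary and multiple coverings need no separate study. The versal deformations, patchworking and wall-by-wall transversality statements of \cite{IS1} are not needed either, and no result of that paper is used.

Several ideas come from earlier work. C.-H.~Cho \cite{Cho} and J.~Solomon \cite{So} interpreted Welschinger invariants as degrees, with boundary terms cancelled by involutions. T.~Blomme \cite{Bl} used the sign of a Jacobian to define refined counts of oriented rational curves. The cancellation for broken curves is Mikhalkin's \cite{Mi}, and is also used in \cite{IS1}. The quadratic form in step (1) is a variant of Hermite's classical form for the Cauchy index. That the two rules of signs agree curve by curve, up to a standard factor, is a theorem of \cite{IS2}; we include a short proof of what we need.

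Section \ref{prep} introduces the spaces of curves and coordinates on them. Section \ref{stat} defines the counts and states the two theorems. They are proved in Sections \ref{inv} and \ref{two}.

\section{Preparation}\label{prep}

\subsection{Toric degree and moments}

Write $a\wedge b=\det(a,b)$. Fix an even toric degree $\Delta=(a_1,\dots,a_N)$, that is, non-zero vectors of $(2\Z)^2$ that span $\R^2$ and add up to zero. Write $a_j=2k_ju_j$ with $u_j$ primitive and $k_j>0$. Rotated by $\pi/2$, the vectors $a_j$ make up the boundary of a convex lattice polygon $P$ with outer normals $u_j$. Let $\Tor(P)$ be its toric surface.

For $\eps\in(\Z/2)^2$, the closure $\overline Q_\eps\subset\Tor(P)$ of the quadrant $Q_\eps=(-1)^\eps\R_{>0}^2$ is a copy of $P$. If $\eps\ne0$, it shares with $\overline Q_0$ exactly the sides whose primitive normal is congruent to $\eps$. The quadrant is {\it admissible} if there is at most one such side.

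Let $w_j$ be a point of the open side of $\overline Q_0$ with normal $u_j$. The function $a_j\wedge\Log$, where $\Log(x,y)=(\log|x|,\log|y|)$, extends to this side and identifies it with $\R$. Its value $\mu_j$ at $w_j$ is the {\it moment} of $w_j$. The sequences $(w_1,\dots,w_N)$ satisfying the {\it Menelaus condition} form the space
$$V=\{\mu\in\R^N:\ \mu_1+\dots+\mu_N=0\}.$$
For a set of indices $I$, we put $a_I=\sum_{i\in I}a_i$ and $\mu_I=\sum_{i\in I}\mu_i$.

\subsection{Oriented real curves}

A {\it curve of degree $\Delta$} is a smooth connected projective curve $\widehat C$ with distinct points $z_1,\dots,z_N$ and a pair $\Phi=(x,y)$ of meromorphic functions. The pair must have vector of orders $-a_j$ at $z_j$, and no other zeros or poles. We regard $\Phi$ as a map to $\Tor(P)$ and put $\ell=\log\Phi$ and $Y=\operatorname{Re}\ell$. At $z_j$, the point $Y$ goes to infinity in the direction $u_j$. By Weil reciprocity, the moments $\lim_{z\to z_j}a_j\wedge Y$ add up to zero.

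An {\it oriented} curve is a real separating curve of degree $\Delta$, with real points $z_j$, together with one of the two halves $\Sigma$ into which $\R\widehat C$ divides $\widehat C$. The components of $\R\widehat C=\partial\Sigma$, called {\it ovals}, get the boundary orientation. The quantum index is
$$\kappa=\frac1{\pi^2}\int_\Sigma d\log|x|\wedge d\log|y|=\frac1{\pi^2}\int_\Sigma d\arg x\wedge d\arg y .$$
The integrands agree because $d\log x\wedge d\log y$ vanishes on a curve.

Fix $g\le2$ and distinct non-zero classes $\eps_1,\dots,\eps_g$. A {\it constraint} $w$ consists of a Menelaus sequence $(w_j)$ and points $p_i\in Q_{\eps_i}$, $1\le i\le g$. Let $M$ be the space of oriented curves of genus $g$ that have an oval $O_0$ mapped to $\overline Q_0$, satisfy $\Phi(z_j)\in\overline Q_0$ for all $j$, and carry $g$ extra real marked points mapped to $Q_{\eps_1},\dots,Q_{\eps_g}$. Since $\Delta$ is even, each oval stays in one closed quadrant. So there are exactly $g+1$ ovals $O_0,\dots,O_g$. The space $M$ and the evaluation map from $M$ to the space of constraints are semialgebraic; for this purpose we use the coordinates $e^{\mu_j}$ on $V$.

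In a one-parameter family of curves, let a dot denote the derivative at a fixed value of a local coordinate $z$. Another choice of $z$ adds a multiple of $d\ell/dz$ to $\dot\ell$. Hence
$$\eta=\dot\ell\wedge d\ell$$
is a globally defined $1$-form on $\widehat C$. It is the normal component of the variation.

\begin{lemma}\label{var}
(1) The form $\eta$ has at most simple poles at the points $z_j$, and no other poles. Its residue at $z_j$ is the derivative of $\lim_{z\to z_j}a_j\wedge\ell$. For a real family, this is $\dot\mu_j$.

(2) Given $w_1,\dots,w_N$, only countably many rational curves in $\Tor(P)$ meet the toric boundary at no other points.
\end{lemma}

{\bf Proof.} In a coordinate centered at $z_j$, we have $\ell=-a_j\log z+r(z)$ with $r$ holomorphic. So the pole of $\eta$ is at most simple, with residue $a_j\wedge\dot r(0)$. This computation is valid for any orders of zeros and poles. In a family of curves as in (2) with fixed orders, $\eta$ is therefore a holomorphic form on $\PP^1$. Hence $\eta=0$, and the image does not move. \proofend

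\subsection{Coordinates in genus zero and one}\label{coord}

In both genera, we shall have, for some $c\in\R^2$ and an even function $G$,
\begin{equation}\label{mu}
Y(z)=c-\sum_ja_jG(z-z_j),\qquad
\mu_i=a_i\wedge c-\sum_{j\ne i}(a_i\wedge a_j)\,G(z_i-z_j).
\end{equation}

{\it Genus zero.} Let $\Sigma$ be the upper half-plane, $z_N=\infty$, and $z_j=t_j\in\R$ for $j<N$. Then (\ref{mu}) holds with $G(z)=\log|z|$, the terms containing $z_N$ being omitted. So $M$ is the quotient of an open subset of the space of all $(t_1,\dots,t_{N-1},c)$ by the group of increasing affine maps of $\R$. This orients $M$. The orientation comes from those of $(\R\PP^1)^N$, $\R^2$ and $PSL_2(\R)$, so placing another point at infinity changes it by a constant sign. Put $\nu_j=0$ and $b(t)=\sum_{t_j<t}a_j$. Up to a constant, $b$ equals $\frac1\pi\arg\Phi$ on the real line.

\smallskip
{\it Genus one.} Write $\eps=\eps_1$, denote the extra marked point by $z_0$, and put $a_0=0$. Using the action of $\R^2_{>0}$, we assume that $\Log p_1=0$, and we keep the name $M$ for this slice. Write
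$$\widehat C=\C/(L\Z+2\pi i\Z),\qquad\Sigma=\{0\le\operatorname{Im}z\le\pi\},\qquad z_j=t_j+\pi i\nu_j ,$$
where $L>0$ and $z_j\in O_{\nu_j}$. The Green function of this torus is
$$G(t+i\varphi)=\frac{t(L-t)}{2L}+\sum_{n\in\Z}\log\left|1-e^{-|t+nL|+i\varphi}\right|,\qquad0\le t\le L .$$
Its Laplacian is constant away from $0$, and $G(z)-\log|z|$ is smooth at $0$. This gives (\ref{mu}), with $c=\sum_{j\ge1}a_jG(z_0-z_j)$. Let $|\cdot|$ denote the distance to the period lattice. Uniformly in $L$,
\begin{equation}\label{est}
|\partial_tG(z)|\le1+\frac1{|z|}\ \ \text{on }\R\widehat C,\qquad
G(t+\pi i)-G(t)\to0\ \ \text{as }|t|\to\infty .
\end{equation}
The first bound holds because the differentiated series, ordered by $|t+nL|$, is alternating with decreasing terms.

Let $A_0(t)$ and $A_1(t)$ be the values of a branch of $\frac1\pi\arg\Phi$ on the lower and upper edges of the strip. At $t_j$, the step function $A_{\nu_j}$ jumps by $(-1)^{\nu_j}a_j$. Thus $b=A_0-A_1$ is $L$-periodic, jumps by $a_j$ at $t_j$, and satisfies $b\equiv\eps\bmod2$. Since $Y$ is periodic, the Cauchy--Riemann equations give $\int_0^Lb\,dt=0$. With representatives $0<t_j<L$, this reads
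\begin{equation}\label{abel}
\sum_ja_jt_j=L\,b(0),\qquad b(0)\equiv\eps\bmod 2 .
\end{equation}
Conversely, by Abel's theorem, every solution of (\ref{abel}) gives a unique element of $M$, provided that the points $z_j$ are distinct and that $u_j\equiv\eps$ whenever $\nu_j=1$, $j\ge1$. Thus $M$ is locally an open subset of the linear space (\ref{abel}) modulo common translations of the $t_j$. We orient it by the form $\prod_j(-1)^{\nu_j}\,dt_0\cdots dt_N\,dL$ and the two equations (\ref{abel}). Replacing $t_j$ by $t_j+L$ preserves this orientation.

\smallskip
In both genera, $\mu:M\to V$ is now a smooth map of oriented manifolds of dimension $N-1$. Stokes' formula gives $\kappa=\frac12\int b\wedge db$ in genus zero and $\kappa=\frac12\int_0^Lb\wedge d(A_0+A_1)$ in genus one. In both cases,
\begin{equation}\label{kappa}
\kappa=\frac12\sum_j(-1)^{\nu_j}\,b(t_j)\wedge a_j ,
\end{equation}
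with either one-sided value of $b(t_j)$. This sum does not change when two points on different ovals pass each other. It changes by $\pm a_i\wedge a_j$ when two neighbors $z_i,z_j$ on one oval are exchanged. In particular, the curves of quantum index $\kappa$ form a union $M_\kappa$ of components of $M$.

\section{Refined counts in genus $0$, $1$, and $2$}\label{stat}

\subsection{Generic constraints and signs}

Call a constraint {\it generic} if the points $w_j$ are distinct, the curves in $M$ matching it are finite in number and are immersions, and the evaluation map is proper over a neighborhood of it. The last condition says that no counted curve has degenerated (cf.\ \cite[Section 5.2]{IS1}).

\begin{lemma}\label{dense}
The non-generic constraints lie in a semialgebraic set of positive codimension.
\end{lemma}

{\bf Proof.} Stratify $M$ according to whether $\Phi$ has a critical point in the torus, and whether it is critical at each $z_j$. By Sard's theorem, evaluation is a submersion on each stratum over a general constraint. If $\eta=0$, then $\dot\mu=0$ and the points $p_i$ move along the curve. So the variations within the stratum give a space of forms $\eta$ of dimension at least $N-1+g$. This is the whole space of real sections of $K_{\widehat C}+\sum z_j$, a very ample divisor since $N\ge3$.

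A critical point in the torus would be a common zero of all these forms. If $\Phi$ were critical at $z_j$ along the stratum, every $\eta$ regular at $z_j$ would vanish there. Both conclusions contradict very ampleness, so $\Phi$ is an immersion. A variation with $\eta=0$ then only moves the $g$ extra points, so the stratum has dimension $N-1+2g$ and the general fiber is finite. A semialgebraic map with this property is proper over a dense open set. \proofend

Let $\xi\in M$ be an immersion with distinct points $w_j=\Phi(z_j)$. Then $\Phi$ is birational onto its image $C$, which is smooth at these points. Put $s_j=1$ if the orientation of the oval at $w_j$ agrees with that of $\partial\overline Q_0$, and $s_j=-1$ otherwise. Equivalently, $s_j$ is the sign of the derivative of $u_j\wedge Y$ along the oval at $z_j$.

Perturb the branches at the singular points of $C$, keeping the curve real, so that only nodes remain. Let $e$ and $h$ be the numbers of real nodes with conjugate branches ({\it elliptic}) and with real branches ({\it hyperbolic}). Let $e_+$ and $h_+$ count those in $Q_0$. By the genus formula,
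\begin{equation}\label{par}
e+h\equiv\#(\operatorname{Int}P\cap\Z^2)-g\mod2 .
\end{equation}
The two signs of \cite{IS1} are
$$W(\xi)=(-1)^{e_++h-h_+}\prod_{k_j\ \text{even}}s_j,\qquad\widetilde W(\xi)=(-1)^e\prod_js_j .$$
For a generic constraint $w$, let $W_g^\kappa(\Delta,w)$ and $\widetilde W_g^\kappa(\Delta,w)$ be the sums of these signs over the curves of quantum index $\kappa$ that match $w$.

\subsection{Genus zero and one}

\begin{theorem}\label{main}
Let $g=0$, or let $g=1$ and let the quadrant $Q_\eps$ be admissible. For every even toric degree $\Delta$ and every $\kappa$, the numbers $W_g^\kappa(\Delta,w)$ and $\widetilde W_g^\kappa(\Delta,w)$ are independent of the generic constraint $w$.
\end{theorem}

This contains \cite[Theorems 3.2 and 3.6]{IS1}. The case $g=1$, $N=3$ was expected in \cite[Remark 3.7]{IS1}.

\subsection{Genus two}

Let $\Tor(P)=\PP^2$, and let $p_1\in\{x<0<y\}$ and $p_2\in\{y<0<x\}$. In this setting, \cite[Theorem 3.8]{IS1} asserts invariance for all $\kappa$ whenever $N\ge4$.

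\begin{theorem}\label{counter}
Let $\Delta$ consist of the vectors $(-2,0)$, $(0,-2)$, $(2,2)$, each taken twice. There are non-empty open sets of constraints $U_0$ and $U_1$ such that the numbers $W_2^8(\Delta,w)$ and $\widetilde W_2^8(\Delta,w)$ both vanish for generic $w\in U_0$ and are both non-zero for generic $w\in U_1$.
\end{theorem}

\section{Invariance in genus zero and one: proof of Theorem \ref{main}}\label{inv}

\subsection{The count as a degree}

In this subsection, $\xi\in M$ is an immersion with distinct points $w_j$. Near $z_j$, the image of an oval $O$ under $Y$ goes to infinity and comes back. Cut it far away and join the two strands by a U-turn, which is a left turn if $s_j=1$ and a right turn if $s_j=-1$. We get a closed immersed plane curve. By Whitney's theorem \cite{Wh}, its rotation number satisfies
\begin{equation}\label{whit}
\rot(O)\equiv1+\#\{\text{hyperbolic nodes on }O\}\mod2 .
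\end{equation}

\begin{lemma}\label{jac}
For $g\le1$, the Jacobian of $\mu$ at $\xi$ is non-zero. Its sign is $\widetilde W(\xi)$, up to a factor depending only on $\Delta$ and $g$.
\end{lemma}

{\bf Proof.} We ignore all signs depending only on $\Delta$ and $g$. We identify forms with functions by dividing by $dz$, and write $d\ell/dz=f=(f_1,f_2)$. Let $E$ be the space of real forms with at most simple poles at $z_1,\dots,z_N$. Coordinates on $E$ are given by $N-1$ residues and, for $g=1$, by $\per\omega=\frac1{2\pi i}\int_0^{2\pi i}\omega\,dz$.

The elements $f_1,f_2\in E$ have no common zero. After a change of basis in $SL_2(\Z)$, the first coordinates $\alpha_j$ of the $a_j$ are non-zero, and the zero set $R$ of $f_1$ consists of $N-2+2g$ simple points. For $g=1$, choose the origin so that the line $\operatorname{Re}z=0$ avoids $R$ and the $z_j$.

\smallskip
{\bf(1)} We define a space $T$ of variations $v$ such that the Jacobian has the sign of the linear map $T\to E$, $v\mapsto\eta_v$.

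For $g=0$, let $T$ consist of the $(\dot t,\dot c)$ with $\dot c_1=0$ and $\sum\alpha_j\dot t_j=0$. On the generators of the affine group, these two forms have determinant $\alpha_N^2>0$. So $T$ is the oriented tangent space of $M$, and Lemma \ref{var}(1) applies.

For $g=1$, forget $z_0$ and let $c$ vary freely. Let $T$ consist of the variations $(\dot t_1,\dots,\dot t_N,\dot L,\dot c)$ preserving (\ref{abel}), modulo common translations of the $t_j$. Since $M$ is obtained by solving $Y(z_0)=0$ for $c$, the Jacobian has the sign of
$$(v,\dot t_0)\mapsto\big(\dot\mu,\ \dot\ell(z_0)+\dot t_0f(z_0)\big).$$
This is the sign of $v\mapsto(\Res\eta_v,\eta_v(z_0))$. We may replace $\eta_v(z_0)$ by $\per\eta_v$, since these functionals agree on forms without residues, which are constant.

\smallskip
{\bf(2)} Define a symmetric bilinear form on $E$ by
$$B(\omega,\omega')=\sum_{r\in R}\frac{\omega(r)\,\omega'(r)}{f_1'(r)f_2(r)} .$$
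For $v\in T$, put $\chi=\dot\ell_1/f_1$. Then $\chi(z_j)=-\dot t_j$ at each finite $z_j$, and $\Res_r\chi=\eta_v(r)/(f_1'(r)f_2(r))$ for $r\in R$. For $g=0$, we have $\chi=O(1/z)$ at infinity, by the definition of $T$. For $g=1$, differentiating $\Phi(z+L)=\Phi(z)$ gives $\chi(z+L)=\chi(z)-\dot L$. Apply the residue theorem to $\chi\omega\,dz$, on $\C$ or on the period rectangle:
\begin{equation}\label{res}
B(\eta_v,\omega)=\sum_j\dot t_j\Res_{z_j}\omega-\dot L\per\omega\qquad(\omega\in E),
\end{equation}
the last term being absent for $g=0$.

Let $F=\R f_1$ for $g=0$, and $F=\R f_1+\R f_2$ for $g=1$. The right-hand side of (\ref{res}) identifies the space of all $(\dot t,\dot L)$, taken modulo translations if $g=1$, with $E^*$. Since $\Res_{z_j}f=-a_j$ and $\per f=-b(0)$, the equations that $T$ imposes on $(\dot t,\dot L)$ say that this functional vanishes on the given basis of $F$. The variations of $c$ alone give $\eta_v=\dot c_1f_2-\dot c_2f_1$, so they are mapped isomorphically onto $F$ with a constant sign.

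It remains to find the sign of the induced map $(E/F)^*\to E/F$. The form $B$ descends to $E/F$: for $g=1$, the number $B(f_2,\omega)$ is the sum of all residues of $\omega/f_1$, hence zero. By (\ref{res}), the induced map is inverse to $B$. So the Jacobian is non-zero and has the sign of $\det B|_{E/F}$.

\smallskip
{\bf(3)} The formula for $B$ defines a non-degenerate form on the conjugation-equivariant functions on $R$, of signature
$$\sigma=\sum_{r\in R\cap\R\widehat C}\sign\big(f_1'(r)f_2(r)\big).$$
Restriction to $R$ embeds $E/\R f_1$ into this space. For $g=0$, it is an isomorphism. For $g=1$, its image is the hyperplane orthogonal to the isotropic vector $f_2$. In both cases, $B|_{E/F}$ has rank $N-2$ and signature $\sigma$.

Traverse all ovals in the direction of increasing $t$. This reverses $O_1$ and replaces $s_j$ by $s_j'=(-1)^{\nu_j}s_j$. The tangent vector $f$ is vertical at the real points of $R$, where it turns left exactly if $f_1'f_2<0$. Each U-turn also has one vertical tangent. Hence $2\sum_O\rot(O)=-\sigma+\sum s_j'$. By (\ref{whit}), the number of negative squares of $B|_{E/F}$ is
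$$\frac{N-2-\sigma}2=\sum_O\rot(O)-1+\sum_j\frac{1-s_j'}2\equiv g+h+\#\{j:s_j'=-1\}\mod2 .$$
So far we have oriented $M$ by its coordinates. Including the factor $\prod(-1)^{\nu_j}$ from Section \ref{coord}, we obtain the sign $(-1)^h\prod s_j$. It remains to use (\ref{par}). \proofend

\begin{lemma}[cf.\ \cite{IS2}]\label{signs}
For $g\le2$, the product $W(\xi)\widetilde W(\xi)$ depends only on $\Delta$, $g$ and $\kappa$.
\end{lemma}

{\bf Proof.} By (\ref{par}), it is enough to consider $(-1)^{e_++h_+}\prod s_j^{k_j}$. The $2$-chain $\arg\Phi(\Sigma)$ in $(\R/2\pi\Z)^2$ has area $\pi^2\kappa$. Its boundary is the sum of the closed geodesics $\R u_j$ with multiplicities $k_j$. These data determine the chain. Take a general vector $v$ and a small $\delta>0$. The multiplicity $m$ of the chain at $\delta v$ then depends only on $\Delta$, $\kappa$ and the signs $\sigma_j=\sign(u_j\wedge v)$. We count the preimages of $\delta v$ modulo $2$. They are of three kinds.
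\begin{itemize}
\item Those near interior points of $\Sigma$ mapped to $Q_0$ contribute $e_+$.
\item Near $O_0$, we have $\arg\Phi(t+i\varphi)=\varphi Y'(t)+O(\varphi^3)$. So there is one preimage for each point of $O_0$ where $Y'$ has direction $v$.
\item Near $z_j$, choose a basis and a local coordinate so that $u_j=(0,1)$ and
\begin{equation}\label{loc}
y=\pm z^{-2k_j},\qquad\log x=\text{const}-s_j\beta z+\dots,\qquad\beta>0 .
\end{equation}
The function $y$ is positive on $k_j-1$ rays in the open upper half-plane if $z_j\in O_0$, and on $k_j$ rays otherwise. Each ray gives one preimage if $s_j=\sigma_j$, and none otherwise.
\end{itemize}
The U-turn at $z_j$ passes through the direction $v$ exactly if $s_j=\sigma_j$. Therefore $m\equiv e_++\rot(O_0)+\sum_{s_j=\sigma_j}k_j$, and (\ref{whit}) finishes the proof. \proofend

By these two lemmas, both counts are equal, up to fixed signs, to the degree of $\mu:M_\kappa\to V$ over $w$. We have to show that this degree is constant.

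\subsection{Walls}\label{walls}

Let $\Psi:M\to\overline{\mathcal M}_{g,N+g}\times V$ record the marked curve and its moments; the first factor is the Deligne--Mumford space. This map is semialgebraic, has finite fibers, and is proper over the locus of smooth curves. By the triangulation and triviality theorems \cite[Chapter 9]{BCR}, the closure of $\Psi(M)$ splits into open simplices, each lying over one stratum of $\overline{\mathcal M}_{g,N+g}$, over which $\Psi$ is a trivial covering (possibly empty).

A {\it sheet} is a component of the preimage in $M_\kappa$ of an open $(N-1)$-simplex. The oriented sheets define a locally finite chain, whose boundary consists of $(N-2)$-simplices lying over nodal curves. Call such a simplex a {\it face} if its projection to $V$, a {\it wall}, has dimension $N-2$. The degree of $\mu$ is the multiplicity of the projected chain. So it is constant if the contributions of the faces to the boundary of the projected chain add up to zero.

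Consider a sheet adjacent to a face. Let $\Gamma$ be the dual graph of the limit stable curves, with a leg for each marked point. Its {\it core} is the leg $z_N$ if $g=0$, and the elliptic vertex or the cycle if $g=1$. A {\it cluster} is the set of indices separated from the core by an edge, or the index of a single leg off the core. As we approach the face, the diameter of a cluster becomes negligible compared with its distance to the other marked points. For $g=1$, it is also negligible compared with $\min(1,L)$; in particular, a cluster lies on one oval.

We recall how $\Gamma$ becomes a tropical curve. Approach a point of the face along an algebraic arc in the sheet, with parameter $\lambda\to0$. For each vertex $v$, there is a {\it position} $X_v\in\R^2$ such that $\lambda^{X_v}\Phi$ converges on the corresponding component. The limit has zeros and poles only at nodes and marked points. Minus its vector of orders at such a point is the {\it vector} of the edge or leg, directed away from $v$. The vectors at each vertex add up to zero, so the edge leading to a cluster $I$ has vector $a_I$. Near a node with vector $a$, the family has the form $\zeta\zeta'=\lambda^m$ with $m>0$, and $\Phi$ is a unit times $\lambda^{-X_v}\zeta^{-a}$. This gives two facts.
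\begin{itemize}
\item If an edge with vector $a$ leads from $v$ to $v'$, then $X_{v'}=X_v+ma$.
\item If a monomial in $x,y$ has finite non-zero limits on two adjacent components, then these limits take the same finite non-zero value at the node.
\end{itemize}
A cycle appears in two ways. If $L\to\infty$, its edges have vectors $\pm b(t)\equiv\eps$, which are non-zero. If $L\to0$, it has two vertices, one for each oval. The {\it type} of the sheet at the face consists of $\Gamma$, its vectors and, for $g=1$, the information whether $L$ tends to $0$, to $\infty$, or to neither.

\begin{lemma}\label{class}
A sheet adjacent to a face has at least one of the following properties, each of which depends only on its type.
\begin{enumerate}
\item[(A)] A trivalent vertex off the core carries two clusters $I,J$ such that $a_I$ and $a_J$ are collinear and $a_I+a_J\ne0$.
\item[(B)] $L\to\infty$, and a trivalent vertex of the cycle carries a leg $z_j$, $j\ge1$, with $b(t_j)\wedge a_j=0$.
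\item[(C)] $L\to0$, and $z_0$ is the only marked point on $O_1$.
\item[(D)] $\Gamma$ has a single edge, which leads to a cluster $I$ with $a_I=0$. If $g=1$, the vectors $a_j$, $j\notin I$, span $\R^2$.
\end{enumerate}
\end{lemma}

{\bf Proof.} We choose the limit point in the face so that its image $\mu\in V$ has two properties:
\begin{enumerate}
\item[(i)] it lies on at most one rational hyperplane of $V$;
\item[(ii)] if $g=1$ and it lies on a rational hyperplane invariant under the translations $\mu_j\mapsto\mu_j+a_j\wedge X$, $X\in\R^2$, then $p_1$ lies on none of the curves of Lemma \ref{var}(2).
\end{enumerate}
This is possible because the excluded set has $(N-2)$-dimensional measure zero. Indeed, the translations come from the action of $\R^2_{>0}$, so by Lemma \ref{var}(2) condition (ii) excludes only countably many curves from each two-dimensional orbit.

Since the moments converge, $a_j\wedge X_v=0$ whenever the leg $z_j$ is attached to $v$. For $g=1$, the vertex $v_0$ carrying $z_0$ has position $0$.

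\smallskip
{\bf(1)} Suppose that $g=1$ and $v_0$ is off the core. The largest cluster $K$ containing $0$ lies on $O_1$. By admissibility, all its vectors are multiples of one vector $u$. Hence $u\wedge Y$ tends to a constant on the tree carrying $K$, and this constant is $u\wedge Y(z_0)=0$. So $\mu_j=0$ for all $j\in K\setminus\{0\}$. By (i), $K=\{0,j\}$, and (A) holds.

\smallskip
{\bf(2)} From now on, let $v_0$ be on the core if $g=1$. The number $a\wedge X_v$ is the same at both ends of an edge with vector $a$. These numbers add up to zero at each vertex and vanish on the legs. So they vanish off the cycle and are constant along it. As the cycle passes through $v_0$, they vanish everywhere. Consequently, $a\wedge Y$ has a finite limit at every node. By Weil reciprocity on the components, this limit is $\mu_I$ at the node leading to a cluster $I$.

A {\it branch} of direction $u$, where $u$ is primitive, is a connected component of the subgraph spanned by the vertices with positions in $\R_{>0}u$. It does not contain $v_0$, so it is a tree of rational components. All vectors at its vertices are multiples of $u$, and the edges leaving it have negative multiples of $u$ as vectors. By balancing, {\it a branch carries a leg $z_j$ with $u_j=u$}. The monomial of modulus $e^{u\wedge Y}$ has no zeros or poles on the branch. So it is constant there, equal to its value at $w_j$.

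\smallskip
{\bf(3)} Suppose that $L\to0$ and (C) fails. The vectors of the points on $O_1$ add up to a positive multiple of a normal $u\equiv\eps$. By balancing at $v_0$, the other vertex of the cycle has its position in $\R_{>0}(-u)$. By (2), $-u$ is also an outer normal of $P$, contrary to admissibility. So we may assume that $L\not\to0$.

\smallskip
{\bf(4)} Suppose that there is a branch, of direction $u$, with $k$ outgoing edges and legs. If $k=3$, it is a trivalent vertex with a leg and with non-zero collinear vectors. Then (A) or (B) holds.

We show that $k\ge4$ is impossible. Let $I_1,\dots,I_n$ be the clusters hanging from the branch. Here $n=k-1$ if the branch is off the core, and $n=k-2$ if it meets the cycle. Write $a_{I_r}=\alpha_ru$, where $\alpha_r\ne0$. The remaining one or two outgoing vectors have a non-zero sum. So the $I_r$ do not exhaust $\{1,\dots,N\}$, and the forms $\mu_{I_r}$ are independent on $V$. By (2), the ratios $\mu_{I_r}/\alpha_r$ are all equal.

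By (i), $n=2$. So the branch meets the cycle, and $\mu$ lies on a hyperplane invariant under translations. The component $v_0$ is then mapped onto a rational curve through $p_1$; the map is non-constant because the cycle has non-zero vectors. Every edge at $v_0$ with a non-zero vector leads to a branch. By (2), this curve meets the toric boundary only at points $w_j$. This contradicts (ii).

\smallskip
{\bf(5)} Suppose that there is no branch. Then all positions, and hence the vectors of all edges, are zero. In particular, there is no cycle. For $g=1$, the limit of (\ref{abel}) shows that $b(0)\equiv\eps$ is a linear combination of the vectors of the legs at the elliptic vertex. These vectors add up to zero. If they were collinear, $P$ would have two opposite normals congruent to $\eps$. So they span $\R^2$.

Each edge leads to a cluster $I$ with $a_I=0$ and, by (2), with $\mu_I=0$. Some index in $\{1,\dots,N\}$ lies in none of these clusters, so distinct edges give distinct hyperplanes. By (i), there is only one edge, and (D) holds. \proofend

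\subsection{Wall-crossing}

The next two lemmas complete the proof of Theorem \ref{main}.

\begin{lemma}\label{flip}
At any face, the contributions of the sheets of a given type with property (A), (B) or (C) cancel.
\end{lemma}

{\bf Proof.} For the given type, fix one of these properties and, in cases (A) and (B), one vertex realizing it. We define an involution on these sheets near a point of the face. It does not change $L$, nor $c$ if $g=0$.

(A) Write $a_I=\alpha u$ and $a_J=\beta u$. Fix $i\in I$ and $j\in J$, and put $\delta=t_j-t_i$. Translate the points of $I$ by $2\beta\delta/(\alpha+\beta)$ and those of $J$ by $-2\alpha\delta/(\alpha+\beta)$. This is a linear reflection that takes $\delta$ to $-\delta$ and preserves $\sum a_kt_k$. It exchanges the two clusters.

(B) Move $z_j$ to the other oval, keeping $t_j$. This is allowed: $b(t_j)\equiv\eps$ is a multiple of $u_j$, so $u_j\equiv\eps$.

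(C) Replace $t_0$ by $2t_1-t_0$.

Each involution preserves (\ref{abel}) and the type, and reverses the orientation of $M$. It preserves $\kappa$ by (\ref{kappa}), because $a_I\wedge a_J=0$ in case (A) and $b(t_j)\wedge a_j=0$ in case (B). It does not change the limit stable curve, since a sphere with three special points has no moduli.

Finally, every $G(z_k-z_l)$ changes by $o(1)$ as we approach the face. In case (A), the distances between $I$ and $J$ are multiplied by $1+o(1)$, and the displacements are negligible compared with the distances to the other points. For $g=1$ they also tend to zero, and the first part of (\ref{est}) applies. In case (B), $t_j$ is far from all other $t_k$, and the second part applies. In case (C), $z_0$ moves by at most $L$ and stays at distance at least $\pi$ from the other points. By (\ref{mu}), the limit of $\mu$ is unchanged in all cases.

Thus the involution extends to the face as the identity. Since it reverses the orientation, it pairs sheets that induce opposite orientations on the face. \proofend

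\begin{lemma}\label{broken}
For a fixed $I$, the contributions of all sheets with property (D) add up to zero after projection to $V$.
\end{lemma}

{\bf Proof.} Let $J=\{1,\dots,N\}\setminus I$. Since $a_I=0$, admissibility shows that the cluster lies on $O_0$. Write $t_i=t_*+\rho t_i'$ for $i\in I$, where $\rho>0$, $\sum t_i'=0$ and $\sum t_i'^2=1$. The terms with $\log\rho$ in (\ref{mu}) cancel, so $\mu$ extends smoothly to $\rho=0$. For $g=1$, the equations (\ref{abel}) remain independent there, because the $a_j$, $j\in J$, span $\R^2$. Thus $\rho=0$ defines a smooth boundary $\partial_IM$ of $M$. We must show that its part of quantum index $\kappa$ has degree zero over a general point of the hyperplane $\mu_I=0$.

A point of $\partial_IM$ consists of the following data:
\begin{itemize}
\item an oriented curve $\xi_J$ of genus $g$ and degree $(a_j)_{j\in J}$, with a point $t_*$ on its oval $O_0$;
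\item an oriented rational curve $\xi_I$ of degree $(a_i)_{i\in I}$, with marked points $t_i'$ and with the further point $\infty$ on its oval.
\end{itemize}
They are subject to the condition $Y_I(\infty)=Y_J(t_*)$. By (\ref{kappa}), $\kappa=\kappa(\xi_I)+\kappa(\xi_J)$. The coordinates $t'$ orient the space of the pointed curves $\xi_I$ with given $Y_I(\infty)$, and the remaining coordinates orient the space of the pointed curves $\xi_J$. So, up to a sign depending only on $I$, the boundary orientation is that of the fiber product over $\R^2$.

Suppose that the vectors $a_i$, $i\in I$, are collinear. Then their moments are proportional, so the image has dimension $N-2$ only if $|I|=2$. In this case $t'$ takes two values, which give the same $\mu$ and $\kappa$ and opposite orientations. For $g=0$, the same argument applies to $J$.

In the remaining case, a general point of the hyperplane prescribes general moments for $\xi_I$ and for $\xi_J$ independently. So there are finitely many pairs $(\xi_I,\xi_J)$, and $w_i\ne w_j$ for $i\in I$, $j\in J$. Each pair contributes the product of the signs of its two Jacobians and the intersection number of its two ovals in $Q_0$. These ovals are closed curves in the disc $\overline Q_0$ with no common point on its boundary. Their intersection number is zero. \proofend

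\section{Non-invariance in genus two: proof of Theorem \ref{counter}}\label{two}

The counted curves are quartics of genus two, tangent to each coordinate line at two given points. We use the affine chart with coordinates $x,y$. The Menelaus condition says that the six points $w_j$ are cut out on the coordinate lines by a real conic $q=0$. The equation of a counted curve is proportional to $q^2$ on each of the three lines, and the three factors agree at the corners. So the curve is given by
\begin{equation}\label{quartic}
q^2=xy\,\Lambda,\qquad\Lambda\ \text{a real affine linear function}.
\end{equation}
Being an immersed quartic of genus two, it has exactly one singular point, a real node.

\subsection{Quartics of quantum index $8$}

Any real curve of genus two matching the constraint has three ovals in distinct quadrants: one through $p_1$, one through $p_2$, and one through the marked points at infinity. The next proof does not assume that the third quadrant is $Q_0$. So Theorem \ref{counter} holds whether or not this is required of the counted curves.

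\begin{lemma}\label{max}
Let $\xi$ be an immersed oriented curve of genus two with $\kappa=8$ that matches a constraint with distinct points $w_j$. Then all six points $z_j$ lie on an oval mapped to $\overline Q_0$, and $\widetilde W(\xi)=-1$.
\end{lemma}

{\bf Proof.} We start with a B\'ezout estimate familiar from the theory of amoebas (cf.\ \cite{Mi}). A point $p\in C$ with $\arg p\equiv\theta\bmod\pi$ satisfies $\overline p=e^{-2i\theta}p$. So it also lies on the quartic $e^{2i\theta}C$. For almost all $\theta\in(\R/\pi\Z)^2$, there are at most $16$ such points. Hence the integral of $|d\arg x\wedge d\arg y|$ is at most $16\pi^2$ over $\widehat C$, and at most $8\pi^2$ over $\Sigma$. Since $\kappa=8$, this form is non-negative on $\Sigma$.

In a local coordinate with $d\ell=(f_1,f_2)\,dz$, its density is $-|f_1|^2\operatorname{Im}\gamma$, where $\gamma=f_2/f_1$. So the function $\gamma$, of degree $2g-2+N=8$, maps the interior of $\Sigma$ to the lower half-plane. It follows that $\gamma$ is real only on the ovals and decreases strictly along them. In other words, the arcs of $Y(\R\widehat C)$ always turn right, by $8\pi$ in total. In the coordinates (\ref{loc}), the function $1/\gamma=s_j\beta z/2+\dots$ increases, so $s_j=1$ for all $j$.

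Thus $\sum_O\rot(O)=(-8+6)/2=-1$. There are three ovals, so $h$ is even by (\ref{whit}). Therefore the only node is elliptic, and $\widetilde W(\xi)=-1$.

Suppose that an oval outside the positive quadrant contains some of the $z_j$. They all have the same direction $u$, since this quadrant shares only one side with $\overline Q_0$. Each arc between consecutive points $z_j$ has a properly embedded, locally convex image under $Y$. Such an image bounds a convex region, so it turns by at most $\pi$. Its tangent therefore turns right from $-u$ to $u$ by exactly $\pi$, and $u\wedge Y$ increases strictly along the arc. But $u\wedge Y$ is continuous on the whole closed oval, a contradiction. \proofend

By Lemmas \ref{max} and \ref{signs}, all curves with $\kappa=8$ have the same sign $\widetilde W$ and the same sign $W$. It remains to find one open set of constraints with such curves and one without.

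\subsection{The two open sets}

{\it The set $U_0$.} Let $U_0$ consist of the constraints for which the segment $[p_1,p_2]$ crosses the $x$-axis strictly between its two marked points. For example, take $p_1=(-1,2)$, $p_2=(2,-1)$, and marked points on either side of $(1,0)$.

Suppose that a curve (\ref{quartic}) with $\kappa=8$ matches a generic constraint in $U_0$. By Lemma \ref{max}, its real branches at the two marked points lie in $\{xy\ge0\}$. So $\Lambda\ge0$ at these points, and in fact $\Lambda>0$, because the curve is smooth there. On the other hand, $xy<0$ at $p_1$ and $p_2$, so $\Lambda\le0$ at both. At the crossing point, $\Lambda$ is then both positive and non-positive. Hence there is no such curve.

\smallskip
{\it The set $U_1$.} The rational quartic $t\mapsto(t^4,(1-t)^4)$ has equation (\ref{quartic}) with
$$q_0=x^2+y^2+1-2(xy+x+y),\qquad\Lambda_0=128(x+y+1).$$
Its real part consists of a smooth oval in $\overline Q_0$ and three elliptic nodes,
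$$(-4,1),\qquad(1,-4),\qquad(-\tfrac14,-\tfrac14).$$
The last node is the image of $t=(1\pm i)/2$, and the others are obtained by permuting the homogeneous coordinates.

For a small $\delta>0$, the conic $q=q_0-\delta(xy+x+y)$ meets each side of $\overline Q_0$ at two points. For $\Lambda$ near $\Lambda_0$, the polynomial $q^2-xy\Lambda$ has a non-degenerate local extremum near each node. The differential of its critical value with respect to $\Lambda$ is $-xy\dot\Lambda$, evaluated at the critical point. As the nodes are not collinear, the three critical values can be prescribed independently. Choose $\Lambda$ so that the third node survives and the first two open into small ovals. Choose $p_1$ and $p_2$ on these ovals.

The resulting quartic has a single node, so it is irreducible of genus two. Its large oval passes through the six points in the cyclic order of the sides. The argument of $\Phi$ is constant on the small ovals, hence single-valued on the planar surface $\Sigma$. By Stokes' formula, $|\kappa|$ is the area of the triangle with edges $(-4,0)$, $(0,-4)$, $(4,4)$. So one of the two halves has $\kappa=8$.

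The points $p_1$, $p_2$ and the surviving node are not collinear. By the implicit function theorem, when $q$, $p_1$ and $p_2$ vary slightly, we can adjust $\Lambda$ so that the curve keeps its node and passes through $p_1$ and $p_2$. This gives an open set $U_1$ of constraints, each matched by a curve with $\kappa=8$. By Lemma \ref{dense}, both $U_0$ and $U_1$ contain generic constraints. Theorem \ref{counter} is proved. \proofend

\begin{remark}
{\rm The following degeneration is missing from the list of walls in \cite{IS1}. Consider the quartics $q^2=Txy(x+y+r)$, with $T$ chosen so that there is a node near the origin; then $T\sim27r^{-3}$ as $r\to0^+$. They converge to the union of the three coordinate lines and the line $x+y=0$. Such a limit occurs when $p_1$, $p_2$ and the origin are collinear, which is a condition of codimension one. The proof of \cite[Lemma 6.2(1i)]{IS1} excludes a residual curve of odd degree on the grounds that it would enter the quadrant $\{x<0,\ y<0\}$. This line does not enter it.}
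\end{remark}

\end{document}
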